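\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\bm{\alpha}}\newcommand{\bb}{\bm{\beta}}
\newcommand{\C}{\mathcal{C}}\newcommand{\X}{\mathcal{X}}

\begin{document}
\title{A Short Proof of the Sequence Reconstruction Theorem for $q$-ary Deletion Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N_q(n,2,t)$ be the largest number of common subsequences of length $n-t$ of two $q$-ary sequences of length $n$ at Levenshtein distance at least two. One more than this number of distinct outputs of the $t$-deletion channel always identifies a codeword of a single-deletion-correcting code. Wang, Li, and Fu recently determined $N_q(n,2,t)$ for $q\ge3$, $t\ge2$ and large $n$, and showed that exactly $2(q!)$ pairs attain it when $t\ge q+2$.

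We give a short proof of their theorem, including the list of extremal pairs. A binomial estimate reduces the problem to pairs that differ only in two blocks $abcab$ and $bacba$. For these pairs, a generating polynomial with nonnegative coefficients handles the common suffix, and a one-step induction handles the common prefix. The asymptotic expansion of $N_q(n,2,t)$ and its dependence on $q$ then follow from a single formula.
\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} the sequence reconstruction problem, posed by Levenshtein~\cite{L1}, a receiver has to identify a codeword from several distinct corrupted copies of it. Let $\Sigma_q=\{0,\dots,q-1\}$. If the channel deletes $t$ symbols from $\bx\in\Sigma_q^n$, its possible outputs form the \emph{deletion ball} $D_t(\bx)$, the set of subsequences of $\bx$ of length $n-t$. The \emph{Levenshtein distance} $d_L(\bx,\by)$ is the least $s$ with $D_s(\bx)\cap D_s(\by)\neq\emptyset$. The number of outputs needed in the worst case, for a code of minimum distance $d$, is one more than
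\[
N_q(n,d,t)=\max\{|D_t(\bx)\cap D_t(\by)| : \bx,\by\in\Sigma_q^n,\ d_L(\bx,\by)\ge d\}.
\]

Levenshtein~\cite{L1,L2} settled the case $d=1$. For $d=2$, the binary alphabet was treated by Gabrys and Yaakobi~\cite{GY} and the ternary alphabet by Wang, Li, and Fu~\cite{WLF3}. For general $d$, Pham, Goyal, and Kiah~\cite{PGK} found the leading term of $N_2(n,d,t)$, and Sun and Ge~\cite{SG} bounded $N_q(n,d,t)$ by $\binom{2d}{d}\binom{n-d}{t-d}$.

This paper concerns the theorem of Wang, Li, and Fu~\cite{WLF} for $d=2$ and all $q\ge3$. Write $D_q(m,s)=\max_{\bw\in\Sigma_q^m}|D_s(\bw)|$, $B_m=\sum_sD_q(m,s)z^s$ and $\mu=1+z$. Define $N_q(n,t)$ to be the coefficient of $z^t$ in
\begin{equation}\label{eq:M}
M_n=\mu^{q-3}P_m-z^{q+2}\sum_{j=0}^{q-4}\mu^jB_{m-1-j},\qquad m=n-q-2,
\end{equation}
where
\begin{equation}\label{eq:P}
P_m=(2z+z^2)B_{m+3}-(2z+z^2+z^3)B_{m+1}+(2z^2+z^3-z^4)B_m-z^{q+1}B_{m+1-q}+z^{q+2}B_{m-q}.
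\end{equation}
Expanding the powers of $\mu$ gives, term for term, the expression called $N_q(n,t)$ in~\cite{WLF}. The theorem says that $N_q(n,2,t)=N_q(n,t)$ for $t\ge2$ and large $n$, and it lists the extremal pairs for $t\ge q+2$. We prove it in full as Theorem~\ref{thm:main}.

The proof in~\cite{WLF} rests on a cyclic operation that makes a common prefix periodic, on the exact solution of an auxiliary problem for sequences of unequal lengths, and on a deeply nested case analysis. Two observations let us dispense with these. First, the two leading terms of the answer are the same for all $q\ge3$. Binomial bounds that ignore the alphabet are therefore enough to find where the two sequences differ. Second, suppose that for each $k$ we bound the number of common subsequences starting in a set of $k$ symbols. This family of bounds passes directly from a pair to the same pair with one symbol prepended.

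The extremal construction is that of~\cite{WLF3,WLF}. From~\cite{WLF} we also keep the plan of first isolating the blocks by a two-term estimate, the use of reversal to make the suffix long, and the use of the recurrence for $D_q$ on long prefixes. Splitting a ball by first symbols is standard~\cite{HR,GY}, and generating functions for the subsequences of a periodic sequence appear in~\cite{FHS}. The only result we use without proof is the classical Theorem~\ref{thm:HR}.

Section~\ref{sec2} fixes the notation, and Section~\ref{sec3} proves three general lemmas. Section~\ref{sec4} evaluates the construction. Section~\ref{sec5} contains the upper bound, the equality case and the asymptotics. Section~\ref{sec6} closes with an open question.

\section{Definitions and Preliminaries}\label{sec2}
We fix $q\ge3$ and $t\ge2$. The word ``large'' and all implied constants refer to $q$ and $t$ only. For $k<0$ we read $1/k!$, $\binom nk$, $O(n^k)$ and $B_k$ as zero.

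Concatenation is written as juxtaposition, $\bx^R$ is the reversal of $\bx$, and $\bx_{>i}$ is $\bx$ without its first $i$ symbols. Reversing both sequences, or applying a permutation $\pi\in S_q$ to their symbols, changes neither $d_L(\bx,\by)$ nor $|D_t(\bx)\cap D_t(\by)|$. A sequence is \emph{periodic} if it repeats one ordering of $\Sigma_q$. For lengths at least $q$, this means that any $q$ consecutive symbols are distinct.

\begin{theorem}[Hirschberg and R\'egnier~\cite{HR}]\label{thm:HR}
If $\bw\in\Sigma_q^m$ is periodic, then $|D_s(\bw)|=D_q(m,s)$ for every $s$.
\end{theorem}

Let $\C(\bx)$ be the set of all subsequences of $\bx$, including the empty one, and let $\C(\bx,\by)=\C(\bx)\cap\C(\by)$. Put
\[
F(\bx,\by)=\sum_{\bv\in\C(\bx,\by)}z^{|\bx|-|\bv|},\qquad S(\bx)=F(\bx,\bx).
\]
For $|\bx|=|\by|$, the coefficient $[z^t]F(\bx,\by)$ equals $|D_t(\bx)\cap D_t(\by)|$. A superscript $K\subseteq\Sigma_q$, as in $F^K$ or $S^K$, restricts the sum to those $\bv$ whose first symbol is in $K$, and $F^e$ means $F^{\{e\}}$.

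\emph{All polynomials are taken modulo $z^{t+1}$.} Thus the empty sequence contributes nothing when $|\bx|>t$, and then $F=\sum_eF^e$. We write $G\preceq G'$ if every coefficient of $G$ is at most the corresponding coefficient of $G'$. Clearly $S(\bw)\preceq B_{|\bw|}\preceq\mu^{|\bw|}$ and $zB_{m-1}\preceq B_m$.

For a family of polynomials $G_m$, we write $G_m\sim\gamma z^k$, and call $\gamma z^k$ its \emph{leading term}, if for every $s\le t$
\[
[z^s]G_m=(\gamma+o(1))\frac{m^{s-k}}{(s-k)!}\qquad(m\to\infty).
\]
In a sum, leading terms of lower degree dominate, and those of equal degree add unless they cancel. If $\gamma>0$ and $m$ is large, then $G_m\succeq0$ and $G_m$ is positive in each degree $s$ with $k\le s\le t$.

\section{Properties of Deletion Balls and Their Intersections}\label{sec3}
If the symbol $e$ first occurs at position $i$ in $\bx$ and at position $j$ in $\by$, then the common subsequences starting with $e$ form the set $e\,\C(\bx_{>i},\by_{>j})$. This has the following immediate consequences:
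\begin{align}
&F^{e'}(\bx,\by)\preceq F^e(\bx,\by)\quad\text{if in both $\bx$ and $\by$ every $e'$ is preceded by some $e$},\label{eq:swap}\\
&F^e(e\bx,e\by)=F(\bx,\by),\qquad F^{e'}(e\bx,e\by)=zF^{e'}(\bx,\by)\quad(e'\ne e),\label{eq:shift}\\
&F(e\bx,e\by)=\mu F(\bx,\by)-zF^e(\bx,\by)\preceq\mu F(\bx,\by).\label{eq:prepend}
\end{align}

Put $B_m^{(k)}=\sum_{i=1}^kz^{i-1}B_{m-i}$. For a periodic $\bw$ of length $m$, Theorem~\ref{thm:HR} gives $S^{w_i}(\bw)=z^{i-1}B_{m-i}$ for $i\le\min\{q,m\}$. Hence
\begin{equation}\label{eq:rec}
B_m=B_m^{(q)}\quad(m>t),\qquad B_{m+1}=\mu B_m-z^qB_{m-q}\quad(m\ge0).
\end{equation}
Iterating the second identity gives $\mu^m-B_m=z^q\sum_{j=0}^{m-q-1}\mu^{m-q-1-j}B_j$, and each summand lies between $B_{m-q-1}$ and $\mu^{m-q-1}$. The upper estimate shows that $D_q(m,s)=\binom ms+O(m^{s-2})$. The two estimates together then give, for $s\le t$,
\begin{equation}\label{eq:binom}
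D_q(m,s)=\binom ms-\frac{m^{s-q+1}}{(s-q)!}+O(m^{s-q}).
\end{equation}
In particular, $B_{m-j}\sim1$ for every fixed $j$.

Our first lemma is an alphabet-free version of bounds in~\cite{L1} (for $k=0$) and~\cite{WLF} (for $k=1$). Its proof is a variant of the induction of Sun and Ge~\cite{SG}, who also use the inequality in~\eqref{eq:prepend}.

\begin{lemma}\label{lem:binom}
Let $k\ge-1$, $|\bx|=m\ge k+2$, $|\by|\le m+k$ and $\bx\notin\C(\by)$. Then $F(\bx,\by)\preceq\mu^m-\mu^{m-k-2}$.
\end{lemma}
\begin{proof}
If $m=k+2$, the bound is $\mu^m-1$, which holds because $\bx\notin\C(\by)$. If $k=-1$, it is $z\mu^{m-1}$, which holds because $|\by|\le m-1$. In the remaining cases we use induction on $m$.

If $x_1=y_1$, apply~\eqref{eq:prepend}. Otherwise, the common subsequences not starting with $x_1$ lie in $\C(\bx_{>1})$ and contribute at most $z\mu^{m-1}=\mu^m-\mu^{m-1}$. Those starting with $x_1$, if there are any, contribute $F(\bx_{>1},\by_{>j})$ for some $j\ge2$. This is at most $\mu^{m-1}-\mu^{m-k-2}$, by the case $(m-1,k-1)$.
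\end{proof}

The next lemma treats a single sequence. An asymptotic form of its second part appears in~\cite{WLF}.

\begin{lemma}\label{lem:single}
Let $m$ be large, $\bw\in\Sigma_q^m$, $K\subseteq\Sigma_q$ and $k=|K|$.
\begin{enumerate}
\item $S^K(\bw)\preceq B_m^{(k)}$. If the two sides agree in a degree $s$ with $k-1\le s\le t$, then $K=\{w_1,\dots,w_k\}$.
\item If $S(\bw)$ and $B_m$ agree in a degree $s$ with $q-1\le s\le t$, then $\bw$ is periodic.
\end{enumerate}
\end{lemma}
\begin{proof}
1) We may assume $k\ge1$. The polynomials $T_j=z^{j-1}B_{m-j}$ satisfy $T_1\succeq T_2\succeq\cdots$. Let $J$ be the set of positions at which the symbols of $K$ first occur. Then $S^K(\bw)\preceq\sum_{j\in J}T_j\preceq B_m^{(k)}$. If $J\ne\{1,\dots,k\}$, the last inequality has slack at least $T_k-T_{k+1}\sim z^{k-1}$.

2) Suppose that some $q$ consecutive symbols are not distinct. After reversing $\bw$ if necessary, they begin a suffix $\bv$ of length at least $m/2$. By part~1 with $K=\Sigma_q$, the deficit $B_{|\bv|}-S(\bv)$ is positive in degree $s$. Prepending a symbol does not decrease the deficit, since
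\[
S(e\bv)-S(\bv)=zS^{\Sigma_q\setminus\{e\}}(\bv)\preceq zB_{|\bv|}^{(q-1)}=B_{|\bv|+1}-B_{|\bv|}.
\]
So $B_m-S(\bw)$ is positive in degree $s$.
\end{proof}

The third lemma deals with an arbitrary common prefix.

\begin{lemma}\label{lem:prefix}
Let $|\bx|=|\by|>t$. Let $h_p$, $p\ge-q$, be polynomials with $h_p=\sum_{i=1}^qz^{i-1}h_{p-i}$ for $p\ge0$. Suppose that
\begin{equation}\label{eq:dom}
F^K(\bu\bx,\bu\by)\preceq\sum_{i=1}^{|K|}z^{i-1}h_{|\bu|-i}\qquad\text{for all }K\subseteq\Sigma_q
\end{equation}
holds for the empty sequence $\bu$. Then it holds for every $\bu$. Moreover, the deficit $\Delta(\bu)=h_{|\bu|}-F(\bu\bx,\bu\by)$ satisfies $\Delta(e\bu)\succeq\Delta(\bu)\succeq0$ for every symbol $e$.
\end{lemma}
\begin{proof}
Assume~\eqref{eq:dom} for $\bu$, and let $p=|\bu|$. Taking $K=\Sigma_q$ gives $\Delta(\bu)\succeq0$. To prove~\eqref{eq:dom} for $e\bu$ and a nonempty $K$, we may assume $e\in K$, by~\eqref{eq:swap}. Then~\eqref{eq:shift} gives
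\[
F^K(e\bu\bx,e\bu\by)=F(\bu\bx,\bu\by)+zF^{K\setminus\{e\}}(\bu\bx,\bu\by)\preceq\sum_{i=1}^{|K|}z^{i-1}h_{p+1-i}-\Delta(\bu).
\]
This proves~\eqref{eq:dom} for $e\bu$. For $K=\Sigma_q$ it reads $\Delta(e\bu)\succeq\Delta(\bu)$.
\end{proof}

\section{Lower Bounds on $N_q(n,2,t)$}\label{sec4}
For distinct symbols $a,b,c$, let
\[
\ba=abcab,\qquad\bb=bacba .
\]
A \emph{block pair} is a pair of the form $\{\bu\ba\bw,\bu\bb\bw\}$. Since $\ba^R=\bb$, the reversal of a block pair is a block pair. We begin with the case of an empty prefix.

\begin{lemma}\label{lem:block}
Let $|\bw|>t$, and write $F=F(\ba\bw,\bb\bw)$, $S=S(\bw)$, $R=S^{\Sigma_q\setminus\{a,b\}}$ and $Q=S^{\Sigma_q\setminus\{a,b,c\}}$. Then
\begin{align*}
F^e&=(3z^2+z^3)S+z^3S^{\Sigma_q\setminus\{e\}}+z^3R+z^4Q&&(e\in\{a,b\}),\\
F^c&=2z^3S+z^4R,\\
F^d&=z^5S^d&&(d\notin\{a,b,c\}).
\end{align*}
Consequently $F^{\{a,b\}}=(6z^2+3z^3)S+3z^3R+2z^4Q$, and
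\begin{equation}\label{eq:F}
F=(6z^2+5z^3)S+(3z^3+z^4)R+(2z^4+z^5)Q.
\end{equation}
\end{lemma}
\begin{proof}
The formula for $F^d$ is clear. Splitting by the first symbol gives $E:=F(ab\bw,ba\bw)=2zS+z^2R$, and $F^c=z^2E$.

The common subsequences starting with $aa$, $ab$ and $ac$ form the sets $aa\,\C(\bw)$, $ab\,\C(a\bw)$ and $ac\,\C(ab\bw,ba\bw)$. They contribute $z^3S$, $z^2(S+zS^{\Sigma_q\setminus\{a\}})$ and $zE$, respectively. The other common subsequences starting with $a$ contribute $z^4Q$. This gives $F^a$, and $F^b$ follows by symmetry. To add the formulas, use $S^{\Sigma_q\setminus\{a\}}+S^{\Sigma_q\setminus\{b\}}=S+R$.
\end{proof}

Now list the remaining symbols as $d_1,\dots,d_{q-3}$. Let $\bu^*=d_1\cdots d_{q-3}$, and let $\bw^*$ be the periodic sequence of length $m$ that repeats $d_1\cdots d_{q-3}\,c\,a\,b$. Define
\begin{align*}
H_{-1,m}&=(3z^2+z^3)B_m+z^3B_m^{(q-1)}+z^3B_m^{(q-2)}+z^4B_m^{(q-3)}&&\sim3z^2,\\
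H_{-2,m}&=(3z+z^2)B_m+2z^2B_m^{(q-2)}+z^3B_m^{(q-3)}+z^{q+1}B_{m-q}&&\sim3z,\\
H_{-3,m}&=2zB_m+z^2B_m^{(q-2)}&&\sim2z,\\
H_{-3-j,m}&=z^2B_{m-j}\qquad(1\le j\le q-3)&&\sim z^2,
\end{align*}
and $H_{p,m}=\sum_{i=1}^qz^{i-1}H_{p-i,m}$ for $p\ge0$. The initial values are chosen so that, by Lemma~\ref{lem:block}, the polynomials $F^e(\ba\bw^*,\bb\bw^*)$ for $e=b,a,c,d_1,\dots,d_{q-3}$ are $H_{-1,m},zH_{-2,m},\dots,z^{q-1}H_{-q,m}$, in this order. In particular, for $m>t$,
\begin{equation}\label{eq:H0}
H_{0,m}=(6z^2+5z^3)B_m+(3z^3+z^4)B_m^{(q-2)}+(2z^4+z^5)B_m^{(q-3)}.
\end{equation}
Comparing the definitions of $H_{p+1,m}$ and $H_{p,m}$ gives
\begin{equation}\label{eq:Hstep}
H_{p+1,m}=\mu H_{p,m}-z^qH_{p-q,m}\qquad(p\ge0).
\end{equation}
It follows that $H_{p,m}\sim6z^2$ for each fixed $p\ge0$.

We check that these polynomials give formula~\eqref{eq:M}. By~\eqref{eq:rec},
\begin{gather*}
B_{m+3}=\mu B_{m+1}+(z+z^2)B_m+z^2B_m^{(q-2)}+z^3B_m^{(q-3)},\\
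B_{m+1}=\mu B_m-z^qB_{m-q},\qquad z^{q-2}B_{m+1-q}=B_m-B_m^{(q-2)}-z^{q-1}B_{m-q}.
\end{gather*}
Substituting these in turn into~\eqref{eq:P} yields $P_m=H_{0,m}$. Applying~\eqref{eq:Hstep} for $p=0,\dots,q-4$ then yields
\begin{equation}\label{eq:MH}
M_n=H_{q-3,\,n-q-2}.
\end{equation}

We shall see that $H_{p,m}$ bounds every block pair with $|\bu|=p$ and $|\bw|=m$. The next lemma shows that $p=q-3$ is the best choice for a given total length.

\begin{lemma}\label{lem:compare}
There is an $m_0=m_0(q,t)$ such that $H_{p,m}\preceq M_{p+m+5}$ for all $m\ge m_0$ and $p\ge0$. If $t\ge q+2$ and $p\ne q-3$, the inequality is strict in degree $t$.
\end{lemma}
\begin{proof}
Each $H_{p,m}$ is a combination of $B_m,\dots,B_{m-q}$ with coefficients in $\mathbb Z[z]$ that do not depend on $m$. For large $m$ it therefore satisfies both recurrences~\eqref{eq:rec} in the variable $m$. Subtracting the second of them from~\eqref{eq:Hstep} gives
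\begin{equation}\label{eq:diff}
H_{p+1,m}-H_{p,m+1}=z^q(H_{p,m-q}-H_{p-q,m})\sim
\begin{cases}
5z^{q+2},&0\le p\le q-4,\\
-2z^{q+1},&p=q-3,\\
-3z^{q+1},&p=q-2.
\end{cases}
\end{equation}
With~\eqref{eq:MH}, this proves both claims for $p\le q-1$ and fixes $m_0$. For $p\ge q$, put $n=p+m+5$. Then
\[
M_n-H_{p,m}=\sum_{i=1}^qz^{i-1}(M_{n-i}-H_{p-i,m}),
\]
and both claims follow by induction on $p$ with $m$ fixed. Strictness comes from the term $i=1$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $n$ be large and $m=n-q-2$. The sequences $\bx^*=\bu^*\ba\bw^*$ and $\by^*=\bu^*\bb\bw^*$ satisfy $d_L(\bx^*,\by^*)\ge2$ and $F(\bx^*,\by^*)=M_n$. Hence
\begin{equation}\label{eq:lower}
N_q(n,2,t)\ge N_q(n,t)\ge6\binom{n-5}{t-2}+8\binom{n-5}{t-3}+O(n^{t-4}).
\end{equation}
\end{theorem}
\begin{proof}
For $0\le p\le q-3$, let $\bu_p$ be the suffix of $\bu^*$ of length $p$. Let $(e_1,\dots,e_q)$ be the list $(b,a,c,d_1,\dots,d_{q-3})$ rotated $p$ places to the right. We claim that
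\begin{equation}\label{eq:attain}
F^{e_i}(\bu_p\ba\bw^*,\bu_p\bb\bw^*)=z^{i-1}H_{p-i,m}\qquad(1\le i\le q).
\end{equation}
We have seen this for $p=0$. Since $\bu_{p+1}=e_q\bu_p$, it passes from $p$ to $p+1$ by~\eqref{eq:shift}.

Summing~\eqref{eq:attain} for $p=q-3$ gives $F(\bx^*,\by^*)=M_n$. As $M_n\sim6z^2$ has no terms of degree $0$ or $1$, the distance is at least $2$. Finally, $M_n\succeq H_{0,n-5}\succeq(6z^2+5z^3)B_{n-5}+3z^3B_{n-6}$ by Lemma~\ref{lem:compare} and~\eqref{eq:H0}. Now~\eqref{eq:binom} gives the last inequality in~\eqref{eq:lower}.
\end{proof}

\section{The Upper Bound}\label{sec5}
We first show that all pairs other than block pairs fall short of~\eqref{eq:lower} in the first or second term.

\begin{lemma}\label{lem:stab}
Let $n$ be large, and let $\bx,\by\in\Sigma_q^n$ satisfy $d_L(\bx,\by)\ge2$. If $\{\bx,\by\}$ is not a block pair, then
\[
|D_t(\bx)\cap D_t(\by)|\le6\binom{n-5}{t-2}+7\binom{n-5}{t-3}+O(n^{t-4}).
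\]
\end{lemma}
\begin{proof}
Put $\rho=z/\mu$, so that $1-\rho=1/\mu$. Say that a set $\mathcal V$ of sequences has \emph{weight at most} $G$ if $\sum_{\bv\in\mathcal V}z^{n-|\bv|}\preceq\mu^nG$. Let $|\bp|=i$ and $|\bv|=n-i-j\ge3$. By $S(\bv)\preceq\mu^{|\bv|}$ and Lemma~\ref{lem:binom}, we have the following bounds on weights:
\begin{equation}\label{eq:rules}
\begin{aligned}
\bp\,\C(\bv)&:\quad\rho^j(1-\rho)^i,\\
\bp\,\C(\bv,\bv')&:\quad\rho^j(1-\rho)^i(2\rho-\rho^2)&&\text{if }|\bv'|=|\bv|\text{ and }\bv\ne\bv',\\
\bp\,\C(\bv,\bv')&:\quad\rho^j(1-\rho)^i(3\rho-3\rho^2+\rho^3)&&\text{if }|\bv'|=|\bv|+1\text{ and }\bv\notin\C(\bv').
\end{aligned}
\end{equation}
Below, $O(\rho^k)$ stands for $\rho^k$ times one of finitely many fixed polynomials in $\rho$. We claim that $\X=\C(\bx,\by)$ has weight at most
\begin{equation}\label{eq:target}
5\rho^2+O(\rho^3)\qquad\text{or}\qquad6\rho^2-11\rho^3+O(\rho^4).
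\end{equation}
This implies the lemma, because $[z^t]\mu^n\rho^j=\binom{n-j}{t-j}$ and $\binom{n-2}{t-2}=\binom{n-5}{t-2}+3\binom{n-5}{t-3}+O(n^{t-4})$.

After reversal if necessary, the longest common prefix of $\bx$ and $\by$ has length at most $n/2$. Removing it leaves a pair that satisfies the hypotheses. By~\eqref{eq:prepend}, a weight bound for that pair also holds for $\bx,\by$. So we may assume $x_1=a\ne b=y_1$. The situation is symmetric under exchanging $(\bx,a)$ and $(\by,b)$. The side conditions in~\eqref{eq:rules} will follow from $d_L(\bx,\by)\ge2$, except in row~5 below, where the condition is assumed.

If $x_2\ne b$, then $\X\subseteq b\,\C(\bx_{>3})\cup\C(\by_{>1},\bx)$, which has weight at most $4\rho^2+O(\rho^3)$. So we may assume $\bx=ab\cdots$ and, by symmetry, $\by=ba\cdots$. Split $\X$ into the sets $\X^a$ and $\X^b$ of sequences starting with $a$ and $b$, and the rest $\X^\circ$. Then
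\[
\X^a=a\,\C(\by_{>2},\bx_{>1}),\qquad\X^b=b\,\C(\bx_{>2},\by_{>1}),\qquad\X^\circ\subseteq\C(\bx_{>2},\by_{>2}).
\]
Hence $\X^a$ and $\X^b$ each have weight at most $3\rho^2-6\rho^3+O(\rho^4)$, and $\X^\circ$ has weight at most $2\rho^3+O(\rho^4)$. These bounds add up to $6\rho^2-10\rho^3+O(\rho^4)$.

Each row of the following table improves one of the three bounds enough to give~\eqref{eq:target}. In each row we assume that the conditions of the earlier rows, and their symmetric versions, all fail. Thus $x_3,y_3\notin\{a,b\}$ after row~1, also $x_4=a$ and $y_4=b$ after row~2, and $x_3=y_3=:c$ after row~3.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clll}
\toprule
&Condition&Covering&Weight at most\\
\midrule
1&$x_3\in\{a,b\}$&$\X^\circ\subseteq\C(\bx_{>3})$&$\rho^3$\\
2&$y_4\ne b$&$\X^a\subseteq ab\,\C(\by_{>5})\cup a\,\C(\bx_{>2},\by_{>2})$&$2\rho^2+O(\rho^3)$\\
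3&$x_3\ne y_3$&$\X^\circ\subseteq\C(\bx_{>4})\cup\C(\by_{>4})$&$2\rho^4$\\
4&$x_5\ne b$&$\X^a\subseteq a\,\C(\by_{>3})\cup acb\,\C(\bx_{>6})\cup ac\,\C(\by_{>4})$&$2\rho^2+O(\rho^3)$\\
5&$\bx_{>5}\ne\by_{>5}$&$\X^a\subseteq a\,\C(\by_{>3})\cup aca\,\C(\by_{>5})\cup acb\,\C(\bx_{>5})\cup ac\,\C(\bx_{>5},\by_{>5})$&$3\rho^2-7\rho^3+O(\rho^4)$\\
\bottomrule
\end{tabular}
\end{center}
In row~1, no symbol outside $\{a,b\}$ occurs in the first three positions of $\bx$. In row~3, each such symbol is missing from the first four positions of $\bx$ or of $\by$. In row~2 we split according to whether the second symbol is $b$. In rows~4 and~5, the set $a\,\C(\by_{>3})$ covers the sequences whose second symbol is not $c$, and the others are split by their third symbol. The weights are read off from~\eqref{eq:rules}. For example, in row~5 the bound is
\[
\rho^2(1-\rho)+2\rho^2(1-\rho)^3+\rho^3(1-\rho)^2(2\rho-\rho^2).
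\]

If no row applies, then $\bx=abcab\,\bw$ and $\by=bacba\,\bw$, which is a block pair.
\end{proof}

\begin{lemma}\label{lem:dom}
Let $m$ be large and $\bw\in\Sigma_q^m$. Then $\ba\bw$ and $\bb\bw$ satisfy the hypothesis of Lemma~\ref{lem:prefix} with $h_p=H_{p,m}$. In particular, $F(\bu\ba\bw,\bu\bb\bw)\preceq H_{|\bu|,m}$ for every $\bu$.
\end{lemma}
\begin{proof}
By~\eqref{eq:swap}, we have $F^d\preceq F^c\preceq F^a,F^b$ for $d\notin\{a,b,c\}$. So we may assume that $K$ is a nonempty subset of $\{a,b\}$ or contains $\{a,b,c\}$. Lemma~\ref{lem:block} writes each of $F^a$, $F^b$, $F^{\{a,b\}}$, $F^c$ and $F^{K\setminus\{a,b,c\}}$ as a combination, with nonnegative coefficients, of polynomials $S^L(\bw)$. By Lemma~\ref{lem:single}, we may bound each $S^L(\bw)$ by $B_m^{(|L|)}$. The resulting bound on $F^K$ is $\sum_{i=1}^{|K|}z^{i-1}H_{-i,m}$.
\end{proof}

We can now prove the main theorem. In the construction of Theorem~\ref{thm:lower}, take $(a,b,c)=(0,1,q-1)$ and $d_j=j+1$. Then
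\[
\bx^*=(2,\dots,q-2,\,0,1,q-1,0,1,\,\bw^*),\qquad\by^*=(2,\dots,q-2,\,1,0,q-1,1,0,\,\bw^*),
\]
where $\bw^*$ has length $n-q-2$ and repeats $(2,\dots,q-1,0,1)$. Let $\mathcal P$ consist of the pairs $\{\pi(\bx^*),\pi(\by^*)\}$, $\pi\in S_q$, and their reversals.

\begin{theorem}[Wang, Li, and Fu~\cite{WLF}]\label{thm:main}
Let $q\ge3$ and $t\ge2$, and let $n$ be sufficiently large. Then
\[
N_q(n,2,t)=N_q(n,t).
\]
If $t\ge q+2$, a pair $\bx,\by\in\Sigma_q^n$ with $d_L(\bx,\by)\ge2$ attains this value if and only if $\{\bx,\by\}\in\mathcal P$. Moreover, $|\mathcal P|=2(q!)$.
\end{theorem}
\begin{proof}
\emph{1) The value.} By Theorem~\ref{thm:lower}, every pair in $\mathcal P$ attains $N_q(n,t)$. By Lemma~\ref{lem:stab} and~\eqref{eq:lower}, a pair that is not a block pair gives at most $N_q(n,t)$, and strictly less if $t\ge3$. For a block pair $\{\bu\ba\bw,\bu\bb\bw\}$ we may assume, after reversal, that $|\bu|\le|\bw|$. Then $m=|\bw|\ge(n-5)/2$ is large, and Lemmas~\ref{lem:dom} and~\ref{lem:compare} give
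\[
F(\bu\ba\bw,\bu\bb\bw)\preceq H_{|\bu|,m}\preceq M_n.
\]
Thus $N_q(n,2,t)=N_q(n,t)$.

Now let $t\ge q+2$, and suppose that this block pair attains the maximum. Then $|\bu|=q-3$ by Lemma~\ref{lem:compare}, and the deficit $\Delta(\bu)$ vanishes in degree $t$. By Lemma~\ref{lem:prefix}, so does $\Delta(\bu')$ for every suffix $\bu'$ of $\bu$.

\emph{2) The suffix.} For the empty sequence $\bu'$, equations~\eqref{eq:F} and~\eqref{eq:H0} show that the deficit is
\[
(6z^2+5z^3)(B_m-S)+(3z^3+z^4)(B_m^{(q-2)}-R)+(2z^4+z^5)(B_m^{(q-3)}-Q).
\]
The three differences have nonnegative coefficients, so they vanish in degrees $t-2$, $t-3$ and $t-4$, respectively. By Lemma~\ref{lem:single}, $\bw$ is periodic, its first $q-3$ symbols are those outside $\{a,b,c\}$, and the next one is $c$. Call these first symbols $d_1,\dots,d_{q-3}$. Exchanging the names $a$ and $b$ only exchanges the two sequences, so we may assume $\bw=\bw^*$.

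\emph{3) The prefix.} Suppose that $\bu$ ends with $\bu_p$, where $0\le p\le q-4$, and let $e_i$ be the preceding symbol, in the notation of~\eqref{eq:attain}. By~\eqref{eq:prepend}, \eqref{eq:Hstep} and~\eqref{eq:attain},
\[
\Delta(e_i\bu_p)=z^iH_{p-i,m}-z^qH_{p-q,m}.
\]
Here $z^qH_{p-q,m}\sim z^{q+2}$. If $i<q$, then $z^iH_{p-i,m}$ has a positive leading term of degree at most $q+1$, so the deficit is positive in degree $t$. Hence $i=q$, and $\bu$ ends with $\bu_{p+1}$. By induction $\bu=\bu^*$, and the pair belongs to $\mathcal P$.

\emph{4) The count.} The longest common suffix $\pi(\bw^*)$ of a pair $\{\pi(\bx^*),\pi(\by^*)\}$ determines $\pi$, so there are $q!$ such pairs. Their longest common prefix has length $q-3$, while that of their reversals has length $n-q-2$. Hence $|\mathcal P|=2(q!)$.
\end{proof}

For $t\ge3$, Lemma~\ref{lem:stab} also shows that a pair whose intersection size has the same first two terms as $N_q(n,2,t)$ is a block pair. So the two sequences contain $abcab$ and $bacba$ at the same positions, as shown in~\cite{WLF}, and they agree everywhere else. We finish with the asymptotics.

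\begin{corollary}\label{cor:asym}
For $q\ge3$, $t\ge2$ and large $n$,
\[
N_q(n,2,t)=6\binom{n-5}{t-2}+8\binom{n-5}{t-3}+3\binom{n-5}{t-4}+\binom{n-5}{t-5}-\frac{6t-6q-1}{(t-q-1)!}\,n^{t-q-1}+O(n^{t-q-2}).
\]
In particular, for $q\ge4$,
\begin{gather*}
N_q(n,2,t)=\frac{6\,n^{t-2}}{(t-2)!}-\frac{(3t+13)\,n^{t-3}}{(t-3)!}+\frac{(3t^2+25t+64)\,n^{t-4}}{4(t-4)!}+O(n^{t-5}),\\
N_q(n,2,t)-N_{q-1}(n,2,t)=\frac{6t-6q+5}{(t-q)!}\,n^{t-q}+O(n^{t-q-1}).
\end{gather*}
\end{corollary}
\begin{proof}
Put $m=n-5$. By~\eqref{eq:diff}, $N_q(n,t)=[z^t]H_{0,m}+O(n^{t-q-2})$. Replace every $B_j$ in~\eqref{eq:H0} by $\mu^j$. By~\eqref{eq:binom}, this increases the coefficient of $z^t$ by $6n^{t-q-1}/(t-q-2)!+O(n^{t-q-2})$. It turns $B_m^{(k)}$ into $\mu^m-z^k\mu^{m-k}$, and hence turns $H_{0,m}$ into
\[
(6z^2+8z^3+3z^4+z^5)\mu^m-z^{q+1}\bigl((3+z)\mu^{m-q+2}+(2+z)\mu^{m-q+3}\bigr).
\]
The subtracted term has coefficient $5n^{t-q-1}/(t-q-1)!+O(n^{t-q-2})$ in degree $t$. This proves the first formula. The second follows by expanding the binomial coefficients, and the third by subtracting the first formula for $q-1$ from that for $q$.
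\end{proof}

\section{Conclusion}\label{sec6}
We have reproved the formula of Wang, Li, and Fu for $N_q(n,2,t)$, together with their description of the extremal pairs. The shape of these pairs is explained by three facts. Lemma~\ref{lem:stab} forces the two blocks, identity~\eqref{eq:F} forces the periodic suffix, and the change of sign in~\eqref{eq:diff} forces a prefix of length $q-3$. Our argument, like theirs, needs $n$ to be large in terms of $q$ and $t$. It does not settle their conjecture that the formula holds once $n$ exceeds a constant multiple of $qt$.

\end{document}
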